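\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\mypara}[1]{\par\vspace{10pt}\noindent\textbf{\sffamily #1}}
\newcommand{\myitpara}[1]{\par\vspace{10pt}\noindent\textit{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\dbs}{\textsc{dbscan}\xspace}
\newcommand{\hdbs}{\textsc{hdbscan}\xspace}
\newcommand{\minp}{\mbox{\textsc{MinPts}}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\cdist}{d_{\mathrm{core}}}
\newcommand{\mdist}{d_{\mathrm{mr}}}
\newcommand{\gcore}{\mathcal{G}_{\mathrm{core}}}
\newcommand{\gcell}{\mathcal{G}_{\mathrm{cell}}}
\newcommand{\gmr}{\mathcal{G}_{\mathrm{mr}}}

\title{Simpler \dbs and \hdbs in the Euclidean Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

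\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of de Berg, Gunawan and Roeloffzen that the \dbs clustering of $n$ points in $\Reals^2$ can be computed in $O(n\log n)$ worst-case time, for every scale $\eps$ and any constant $\minp$. Earlier proofs construct a Voronoi diagram, a Delaunay triangulation or an envelope of circular arcs. We replace these by one deletion rule on two sorted lists, whose correctness follows from the triangle inequality. As a supplement, we show that the planar \hdbs hierarchy can be computed within the same bound without higher-order Delaunay edges and without randomization.
\end{abstract}

\section{Introduction}
Density-based clustering groups together the data points that lie in a common crowded region, and discards isolated points as noise. Its best-known form is \dbs, due to Ester \emph{et al.}~\cite{eksx}, in which a point counts as crowded when at least $\minp$ data points lie within distance~$\eps$ of it. One can compute the clustering by listing all pairs of points at distance at most~$\eps$, but there may be quadratically many such pairs. Gunawan~\cite{g} and de Berg, Gunawan and Roeloffzen~\cite{bgr} proved that in the plane $O(n\log n)$ time suffices, whatever the value of~$\eps$, provided that $\minp$ is a constant.

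Their method groups the points into cells of diameter at most~$\eps$. After this, brute force handles everything except one task: given two point sets $A$ and $B$ on opposite sides of a line, decide whether some $a\in A$ and $b\in B$ satisfy $|ab|\leq\eps$. The difficulty of the theorem lies in this task. Gunawan solves it by nearest-neighbor queries in a Voronoi diagram, and de Berg \emph{et al.}\ by computing the Delaunay triangulation of $A\cup B$.

The most elementary solution we know of is that of Gan and Tao~\cite{gt}, who credit the idea to Bose \emph{et al.}~\cite{bmmmsv}. It uses the \emph{wavefront} of~$A$: the boundary, on the far side of the line, of the union of the radius-$\eps$ disks centered at the points of~$A$. A complete proof along these lines has to determine how circular arcs can cross and in which order they appear on the wavefront, give an algorithm that constructs the wavefront, and then locate the points of $B$ with respect to it. Can the task be solved without building any geometric structure?

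\mypara{Our results.}
We show in Section~\ref{se:dbs} that it can. Sort $A$ and $B$ along the separating line, and give each point a key, namely the position at which the line meets the bisector of the point and its successor. Now repeatedly delete the point with the smallest key. At some moment, the first points of the two lists form a closest pair in $A\times B$. The proof takes two short paragraphs. It follows only the two points of the closest pair, so we never have to describe what the other surviving points look like.

This gives the theorem of de Berg \emph{et al.}\ at full strength. The algorithm is exact and deterministic, does not assume general position, and uses no square roots, floor function or hashing. The only tools we take for granted are sorting, binary search, binary heaps and depth-first search.

Section~\ref{se:hdbs} is independent of this proof. It concerns \hdbs~\cite{cms}, for which de Berg \emph{et al.}\ obtained $O(n\log n)$ expected time using higher-order Delaunay edges. We show that the ordinary Delaunay graph and the nearest-neighbor lists are enough, which makes the bound deterministic.

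\mypara{Further related work.}
The framework around our deletion rule---greedily chosen strips, brute force for cells with few points, and a graph on the cells---comes from~\cite{bgr,g}. We only streamline it: by choosing rows independently of columns we avoid the case analysis that bounds the number of neighbors of a cell. Wang, Gu and Shun~\cite{wgs} review and parallelize the Delaunay and wavefront methods, and Chan and Skrepetos~\cite{cs} use the same envelope of disks for shortest paths in unit-disk graphs.

The ingredients of the deletion rule also have precedents. Our keys are the numbers used to compute a Voronoi diagram restricted to a line, as in the distance transform of Felzenszwalb and Huttenlocher~\cite{fh}. Scheduling deletions from a sorted list by means of bisectors is familiar from sweep algorithms such as that of Hinrichs, Nievergelt and Schorn~\cite{hns}. The geometric fact we use is a variant of the classical empty-disk property of closest pairs. We are not aware of earlier work that combines these ingredients as in Lemma~\ref{le:pair}.

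\section{Preliminaries on \dbs}\label{se:preli}
Let $D$ be a set of $n$ points in $\Reals^2$, let $\eps>0$, and write $k:=\minp$. Two points $p,q\in D$ are \emph{neighbors} if their Euclidean distance $|pq|$ is at most~$\eps$; in particular, every point is its own neighbor. A point with at least $k$ neighbors is a \emph{core point}. Any other point is a \emph{border point} if it has a core neighbor, and \emph{noise} if it has none.

The \emph{core graph} $\gcore$ has the core points as its nodes, with an edge between any two that are neighbors. The \emph{\dbs clustering} has one cluster for each connected component of~$\gcore$. Following~\cite{bgr}, we place each border point in the cluster of a nearest core point. We work in the real RAM model, where arithmetic operations and comparisons take constant time.

\section{A simple algorithm for \dbs}\label{se:dbs}
The algorithm has four steps. The new idea is in Step~3.

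\mypara{Step 1: Form the cells.}
Let $s_1$ be the smallest $x$-coordinate in~$D$, and let $s_{i+1}$ be the smallest one exceeding $s_i+\eps/2$, for as long as there is one. \emph{Column}~$i$ consists of the points of $D$ with $x$-coordinate in $[s_i,s_i+\eps/2]$. The columns partition~$D$. We partition $D$ into \emph{rows} in the same way, using $y$-coordinates. A \emph{cell} is a non-empty intersection of a column and a row. Two cells are \emph{nearby} if their column indices differ by at most two and so do their row indices. Thus each cell has at most 25 nearby cells, itself included.

\begin{lemma}\label{le:cells}
The cells and the pairs of nearby cells can be found in $O(n\log n)$ time. Moreover,
\textup{(i)}~any two points in the same cell are neighbors,
\textup{(ii)}~any two neighbors lie in nearby cells, and
\textup{(iii)}~any two distinct cells are strictly separated by a vertical or horizontal line.
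\end{lemma}
\begin{proof}
Sorting by each coordinate gives the columns and rows. Sorting the points by their pair of indices then gives the cells, and 25 binary searches per cell give the nearby cells. A cell fits in a square of side $\eps/2$, which proves~(i). For~(ii), points in columns $i$ and $j\geq i+3$ have horizontal distance at least $s_{i+3}-(s_i+\eps/2)>\eps$. For~(iii), the vertical line halfway between $s_i+\eps/2$ and $s_{i+1}$ separates column $i$ from all later columns. The same arguments apply to rows.
\end{proof}

\mypara{Step 2: Identify the core points.}
Call a cell \emph{light} if it has fewer than $k$ points. By~(i), all points outside the light cells are core points. For each point in a light cell we count its neighbors by scanning all points in the nearby cells, which is correct by~(ii). A given point is scanned on behalf of fewer than $25k$ points, so this step takes $O(kn)$ time.

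\mypara{Step 3: Find closest pairs between nearby cells.}
For every two distinct nearby cells that both contain core points, let $A$ and $B$ be their sets of core points. We compute a \emph{closest pair}, that is, a pair $(a,b)\in A\times B$ minimizing $|ab|$. By~(iii), after translating and possibly exchanging the coordinates, we may assume that the $y$-axis strictly separates $A$ from~$B$.

Store each of $A$ and $B$ in a doubly linked list sorted by increasing $y$-coordinate, with ties in any order.\footnote{If the data may contain several copies of a point, we put only one copy in the list.} The last point of a list has no key. Any other point~$p$, whose current successor is~$q$, has
\[
\key(p):=\frac{\|q\|^2-\|p\|^2}{2(q_y-p_y)} .
\]
If the denominator is zero then the numerator is not, because $p$ and $q$ are distinct and on the same side of the axis; the key is then $+\infty$ or $-\infty$, according to the sign of the numerator. For a point $z=(0,t)$ on the axis we have $|qz|^2-|pz|^2=\|q\|^2-\|p\|^2-2t(q_y-p_y)$. Hence, in all cases,
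\begin{equation}\label{eq:key}
|pz|<|qz|\ \Longrightarrow\ \key(p)>t
\qquad\text{and}\qquad
|pz|>|qz|\ \Longrightarrow\ \key(p)<t .
\end{equation}
We now repeat the following round.
\begin{quote}
Record the pair formed by the first points of the two lists. If each list has only one point, stop. Otherwise, delete a point whose key is the smallest of all keys in both lists.
\end{quote}

\begin{lemma}\label{le:pair}
The shortest recorded pair is a closest pair in $A\times B$. It is found in $O(m\log m)$ time, where $m=|A|+|B|$.
\end{lemma}
\begin{proof}
Let $(a,b)$ be a closest pair, and let $z=(0,t)$ be the point where the segment $ab$ crosses the axis. Then $a$ is strictly closer to $z$ than any other point of~$A$. Indeed, if $a'\in A$ satisfies $|a'z|\leq|az|$, then
\[
|ab|\ \leq\ |a'b|\ \leq\ |a'z|+|zb|\ \leq\ |az|+|zb|\ =\ |ab| .
\]
Equality holds throughout, so $a'$ lies on the ray from $b$ through $z$ at distance $|ab|$ from~$b$, that is, $a'=a$. Symmetrically, $b$ is strictly closer to $z$ than any other point of~$B$.

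Consider a round in which $a$ and $b$ are both present but are not both first. One of them has a predecessor, and by~\eqref{eq:key} the key of this predecessor is less than~$t$. Also by~\eqref{eq:key}, each of $a$ and $b$ has either no key or a key greater than~$t$. So this round deletes a point other than $a$ and~$b$. As this cannot go on forever, we reach a round in which $a$ and $b$ are both first, and $(a,b)$ is recorded.

For the time bound, keep the keys in a binary heap. There are $m-1$ rounds, and deleting a point changes only the key of its predecessor, so each round takes $O(\log m)$ time.
\end{proof}

Each cell is paired with at most 24 others, so the values of $m$ sum to at most $24n$, and Step~3 takes $O(n\log n)$ time in total.

\mypara{Step 4: Label the points.}
Let $\gcell$ be the graph whose nodes are the cells containing core points, in which two distinct nearby cells are joined if their pair from Step~3 has length at most~$\eps$. By~(ii) and Lemma~\ref{le:pair}, two cells are joined exactly when an edge of $\gcore$ runs between them. By~(i), the core points of one cell form a clique in~$\gcore$. Hence two core points are connected in $\gcore$ if and only if their cells are connected in~$\gcell$. The graph $\gcell$ has $O(n)$ nodes and edges, so a depth-first search labels all core points with their clusters in $O(n)$ time.

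Every non-core point lies in a light cell. We repeat its scan from Step~2 and give it the label of its nearest core neighbor, or declare it noise if it has no core neighbor. This again takes $O(kn)$ time.

\mypara{Putting the steps together.}
The four steps take $O(n\log n+kn)$ time, with constants that do not depend on~$\eps$. This proves the main theorem.

\begin{theorem}[de Berg, Gunawan and Roeloffzen~\cite{bgr}]\label{th:main}
For any constant $\minp$, the Euclidean \dbs clustering of $n$ points in $\Reals^2$ can be computed deterministically in $O(n\log n)$ worst-case time, independently of~$\eps$.
\end{theorem}

\myitpara{Remark: doing without the heap.}
The wavefront method takes linear time on sorted lists, and ours can be made to do so too. By the proof of Lemma~\ref{le:pair}, a point whose key is at most the key of its predecessor is neither $a$ nor~$b$. One pass through each list with a stack deletes such points until the keys increase along the list. From then on the smallest key always belongs to one of the two first points, so the rounds amount to merging two sorted lists.

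\section{A simple algorithm for \hdbs in the plane}\label{se:hdbs}
The \hdbs hierarchy of Campello, Moulavi and Sander~\cite{cms} records the components of $\gcore$ for all values of $\eps$ at once. Unlike the proof of Theorem~\ref{th:main}, this section uses two standard geometric algorithms as black boxes.

\mypara{Preliminaries on \hdbs.}
Assume $n\geq k$, since otherwise there are never any core points. The \emph{core distance} $\cdist(p)$ is the distance from $p$ to its $k$-th nearest point in~$D$, counting $p$ itself. Let $\gmr$ be the complete graph on $D$ with edge weights
\[
\mdist(p,q):=\max\bigl(\cdist(p),\cdist(q),|pq|\bigr).
\]
Given the core distances and a minimum spanning tree of~$\gmr$, the hierarchy is obtained in $O(n\log n)$ time by merging clusters along the tree edges in order of weight~\cite{cms}. So it suffices to compute these two things.

The \emph{Delaunay graph} joins $p,q\in D$ if some closed disk has $p$ and $q$ on its boundary and contains no other point of~$D$. It has $O(n)$ edges and can be computed in $O(n\log n)$ time~\cite[Chapters 7 and 9]{bcko}. The $k$ nearest points of every point of $D$ can be computed in $O(n\log n+kn)$ total time~\cite{ck}. Both bounds are deterministic.

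\mypara{A sparse subgraph.}
For $r\in D$ let $K(r):=\{q\in D: |rq|<\cdist(r)\}$, a set of fewer than $k$ points. Let $\mathcal H$ be the subgraph of $\gmr$ consisting of the Delaunay edges and of a clique on each set $K(r)$. The proof below adapts the classical diametral-disk argument for Euclidean minimum spanning trees, which is also the starting point in~\cite{bgr}.

\begin{lemma}\label{le:sparse}
Every minimum spanning tree of $\mathcal H$ is a minimum spanning tree of~$\gmr$.
\end{lemma}
\begin{proof}
It suffices to show that any two distinct points $p,q\in D$ are joined by a path in $\mathcal H$ whose edges all have weight at most $\mdist(p,q)$. We use induction over the pairs in order of increasing~$|pq|$. If the closed disk with diameter $pq$ contains no third point of~$D$, then $pq$ is a Delaunay edge and we are done. Otherwise let $r$ be such a point, so that $|pr|<|pq|$ and $|rq|<|pq|$. If $\cdist(r)>|pq|$, then $p,q\in K(r)$, and $pq$ is again an edge of~$\mathcal H$. If $\cdist(r)\leq|pq|$, then $\mdist(p,r)$ and $\mdist(r,q)$ are at most $\mdist(p,q)$, and we concatenate the paths that the induction hypothesis gives for $p,r$ and for~$r,q$.
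\end{proof}

The lists of $k$ nearest points give the core distances and the sets $K(r)$. For constant~$k$, the graph $\mathcal H$ therefore has $O(k^2n)=O(n)$ edges and can be built in $O(n\log n)$ time. Running Kruskal's algorithm on it yields the following result.

\begin{theorem}
For any constant $\minp$, the Euclidean \hdbs hierarchy of $n$ points in $\Reals^2$ can be computed deterministically in $O(n\log n)$ worst-case time.
\end{theorem}

\section{Concluding remarks}
We have shown that planar \dbs can be computed in $O(n\log n)$ time with no geometric data structure. Our argument uses the fact that two cells are separated by a line, along which the points can be ordered, and so it does not carry over to higher dimensions. We have not evaluated the algorithm experimentally. Since the procedure of Step~3 does not involve~$\eps$, it would be interesting to know whether it can also replace the Delaunay graph in the algorithm for \hdbs, without increasing the running time.

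\end{document}
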